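\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{{\mathbb{R}^n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\KK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the existence of extremals for Gaussian Moser inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cianchi, Musil and Pick proved that the sharp exponential Sobolev inequalities
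in Gauss space have extremals, and that every extremal depends on one variable.
A short proof of this theorem is given. The rearrangements of all admissible
functions are shown to lie below one explicit function, by means of the tangent
line inequality for a convex function. Existence then follows by dominated
convergence. The same function yields the improved inequality of those authors
and its sharpness.
\end{abstract}

\subjclass[2020]{46E35, 28C20}
\keywords{Gauss measure; Moser type inequalities; existence of extremals;
Ehrhard symmetrization}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\rn$, $n\ge2$, be an open set of finite measure. Moser
\cite{Mos} found the largest $\alpha$ for which
$\int_\Omega\exp\bigl((\alpha|u|)^{n/(n-1)}\bigr)\dd x$ stays bounded as $u$
ranges over the functions in $W^{1,n}_0(\Omega)$ with
$\|\nabla u\|_{L^n}\le1$. The supremum is attained for this value of $\alpha$,
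as shown by Carleson and Chang \cite{CC} for balls, and by Flucher \cite{Flu}
and Lin \cite{Lin} for other domains. Their proofs have to exclude the
concentration of maximizing sequences.

This note concerns the corresponding problem for the standard Gauss measure
$\gamma_n$ on $\rn$, $n\ge1$. Fix $\beta\in(0,2]$ and $M>1$, and set
\[
 p=\frac{2\beta}{2+\beta}\in(0,1],\qquad
 \kappa=\frac{\sqrt2}{p}=\frac1{\sqrt2}+\frac{\sqrt2}{\beta},\qquad
 F(t)=e^{(\kappa|t|)^p}.
\]
Let $E$ be the convex envelope of $e^{t^\beta}$ on $[0,\infty)$. This function
is locally Lipschitz and strictly increasing, $E(0)=1$, and $E(t)=e^{t^\beta}$
for large $t$. Let $\m(u)$ denote, throughout, either the mean value of $u$ with
respect to $\gamma_n$ or its median $\inf\{s:\gamma_n(\{u>s\})\le\frac12\}$.
Call $\AAA_n$ the class of weakly differentiable functions $u\colon\rn\to\R$
such that
\[
 \int_\rn E(|\nabla u|)\dd\gamma_n\le M\qquad\text{and}\qquad \m(u)=0 .
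\]
Cianchi, Musil and Pick \cite{CMP1} proved that
\begin{equation}\label{sup}
 S=\sup_{u\in\AAA_n}\int_\rn F(u)\dd\gamma_n<\infty,
\end{equation}
and that $\kappa$ cannot be increased. Later, Ivanisvili and Russell \cite{IR}
obtained a quantitative inequality related to the case $\beta=2$ by a heat flow
argument. Barki, Bobkov, Bou Dagher and Roberto \cite{BBBR} used convex duality
to give a quantitative form of \eqref{sup} for $\beta\in(\sqrt5-1,2)$.

Our aim is a short proof of the following theorem, which is
\cite[Theorem~1.1]{CMP2}.

\begin{theorem}[Existence of maximizers]\label{T:max}
For every $\beta\in(0,2]$ and $M>1$, the supremum in \eqref{sup} is finite and
attained. Every maximizer has the form $u(x)=h(x\cdot\xi)$ for a.e.\ $x\in\rn$,
where $\xi$ is a unit vector and $h\colon\R\to\R$ is non-decreasing.
\end{theorem}

In \cite{CMP2}, this result is deduced from the next one, which is Theorem~1.2
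there. We do not need it for that purpose, but our argument proves it with
little extra work.

\begin{theorem}[Improved integrability]\label{T:imp}
Let $\beta\in(0,2]$ and $M>1$, and let
$\varphi\colon[0,\infty)\to[0,\infty)$ be non-decreasing. For
$\varepsilon\ge0$ and $r>1$, set
\[
 \omega_\varepsilon(r)=
 \begin{cases}
  r^{-\frac{4+\varepsilon}{4-\beta^2}}&\text{if $\beta<2$,}\\
  e^{-\frac{1+\varepsilon}{8}(\log r)^2}&\text{if $\beta=2$.}
 \end{cases}
\]
If $\int^\infty\omega_0\,\varphi\dd r<\infty$, then
\[
 \sup_{u\in\AAA_n}\int_\rn F(u)\,\varphi(|u|)\dd\gamma_n<\infty .
\]
If $\int^\infty\omega_\varepsilon\,\varphi\dd r=\infty$ for some
$\varepsilon>0$, then $\int_\rn F(u)\varphi(|u|)\dd\gamma_n=\infty$ for some
$u\in\AAA_n$.
\end{theorem}

We keep the general plan of \cite{CMP2}: symmetrize, apply the direct method,
and show that a maximizer saturates the gradient constraint. Most of that paper
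is spent on a three-term asymptotic expansion of an Orlicz norm, whose optimizer
depends on the endpoint of an interval through an implicitly defined multiplier.
We avoid this norm altogether. Instead, we write down a single comparison
function $H$, differentiate it, and use the tangent line to $E$ at $H'(t)$. The
tangent line inequality is a form of Young's inequality, on which the duality
arguments of \cite{CMP2,BBBR} also rest. The gain comes from the explicit choice
of the point of tangency. Since the resulting bound is pointwise, passing to the
limit requires no compact embedding, no equi-integrability criterion and no
continuity theorem for medians.

\begin{remark}
Besides textbook analysis, the only results used without proof are the coarea
formula and the Gaussian isoperimetric theorem, both of which are also used in
\cite{CMP2}. In particular, \eqref{sup} is proved rather than assumed.
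Theorem~\ref{T:max} depends only on Proposition~\ref{P:PS} and on
Lemmas~\ref{L:H} and~\ref{L:bound}.
\end{remark}

\section{Ehrhard symmetrization and its equality case}

Let $\rho(t)=(2\pi)^{-1/2}e^{-t^2/2}$ be the density of $\gamma_1$. The Gauss
perimeter of a measurable set $G\subset\rn$ with essential boundary
$\partial^MG$ is
\[
 P_{\gamma_n}(G)=(2\pi)^{-n/2}\int_{\partial^MG}e^{-|x|^2/2}\dd\mathcal H^{n-1}(x).
\]
The inequality in the next theorem is due to Borell \cite{Bor} and to Sudakov
and Tsirelson \cite{ST}. The equality case is due to Carlen and Kerce
\cite{CK}; see also \cite{CFMP}.

\begin{theoremalph}[Gaussian isoperimetry]\label{T:iso}
If $\gamma_n(G)=\gamma_1((t,\infty))$ for some $t\in\R$, then
$P_{\gamma_n}(G)\ge\rho(t)$. Equality holds only if $G=\{x:x\cdot\xi>t\}$, up to
a null set, for some unit vector $\xi$.
\end{theoremalph}

The coarea formula \cite[Theorem~3.40]{AFP}, applied to the truncations of a
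weakly differentiable function $u$, gives
\begin{equation}\label{coarea}
 \int_{\{u\in B\}}|\nabla u|\dd\gamma_n=\int_B P_{\gamma_n}(\{u>s\})\dd s
 \quad\text{for every Borel set $B\subset\R$.}
\end{equation}
Define $\tau\colon\R\to[-\infty,\infty]$ by
$\gamma_1((\tau(s),\infty))=\gamma_n(\{u>s\})$. The \emph{rearrangement} of $u$
is the non-decreasing function $h(t)=\inf\{s:\tau(s)\ge t\}$, $t\in\R$. Since
$\tau$ is non-decreasing and right-continuous,
\begin{equation}\label{inverse}
 h(t)>s\iff t>\tau(s).
\end{equation}
Thus $h$ has the same distribution under $\gamma_1$ as $u$ has under $\gamma_n$.

The inequality below goes back to Ehrhard \cite{Ehr}; for equality cases, see
\cite{CK} and \cite[Proposition~2.1]{CMP2}. We prove it by conditioning
$|\nabla u|$ on $u$, so that one formula gives the absolute continuity of $h$,
the inequality and the equality case. This device is a version of the
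pseudo-rearrangement of Alvino and Trombetti \cite{AT} and of the relative
rearrangement of Mossino and Temam \cite{MT}. Related pointwise bounds for $h'$
appear in \cite{Rak,MM}.

\begin{proposition}\label{P:PS}
Let $u$ be weakly differentiable, with
$\int_\rn E(|\nabla u|)\dd\gamma_n<\infty$. Then its rearrangement $h$ is
locally absolutely continuous, and
\begin{equation}\label{PS}
 \int_\R E(h')\dd\gamma_1\le\int_\rn E(|\nabla u|)\dd\gamma_n .
\end{equation}
If equality holds, then $u(x)=h(x\cdot\xi)$ a.e.\ for some unit vector $\xi$.
\end{proposition}

\begin{proof}
Let $\nu$ be the common distribution of $u$ and $h$, and write
$P(s)=P_{\gamma_n}(\{u>s\})$. Let $g\ge0$ be a Borel function such that $g(u)$
is the conditional expectation of $|\nabla u|$ given $u$, and set $w=g\circ h$.
By Jensen's inequality,
\begin{equation}\label{jensen}
 \int_\R E(w)\dd\gamma_1=\int_\rn E(g(u))\dd\gamma_n
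 \le\int_\rn E(|\nabla u|)\dd\gamma_n .
\end{equation}
In particular, $w$ is locally integrable.

Formula \eqref{coarea} says that $g\dd\nu=P\dd s$, so $g$ vanishes at the atoms
of $\nu$. Hence, if $w(t)\ne0$, the monotone function $h$ takes the value $h(t)$
only at $t$. For such $t$ we have $\tau(h(t))=t$ by \eqref{inverse}, and $a<t<b$
if and only if $h(a)<h(t)<h(b)$. Therefore, for all $a<b$,
\begin{equation}\label{key}
 \int_a^b w\dd t
 =\int_{\{h(a)<h<h(b)\}}\frac{g(h)}{\rho(\tau(h))}\dd\gamma_1
 =\int_{h(a)}^{h(b)}\frac{P(s)}{\rho(\tau(s))}\dd s
 \ge h(b)-h(a),
\end{equation}
where the last step is Theorem~\ref{T:iso}. So $h$ is locally absolutely
continuous and $0\le h'\le w$ a.e. Together with \eqref{jensen}, this gives
\eqref{PS}.

If equality holds in \eqref{PS}, then $h'=w$ a.e., because $E$ is strictly
increasing. Thus equality holds in \eqref{key} for all $a<b$. By
Theorem~\ref{T:iso}, for a.e.\ $s\in(\inf h,\sup h)$ there is a unit vector
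$\xi_s$ such that $\{u>s\}=\{x\cdot\xi_s>\tau(s)\}$ up to a null set. These
half-spaces are nested, so $\xi_s=\xi$ does not depend on $s$. By
\eqref{inverse}, $\{u>s\}=\{h(x\cdot\xi)>s\}$ up to a null set for these $s$,
and the same is trivially true for $s\notin[\inf h,\sup h]$. Hence
$u(x)=h(x\cdot\xi)$ a.e.
\end{proof}

Let $\KK$ be the class of non-decreasing, locally absolutely continuous
functions in $\AAA_1$. The rearrangement of a function in $\AAA_n$ belongs to
$\KK$, by Proposition~\ref{P:PS}. Conversely, if $h\in\KK$, then $h(x_1)$
belongs to $\AAA_n$. Consequently,
\begin{equation}\label{oneD}
 S=\sup_{h\in\KK}\int_\R F(h)\dd\gamma_1 .
\end{equation}
Note that the median of a continuous non-decreasing function $h$ on $\R$ is
$h(0)$.

\section{Proof of Theorem~\ref{T:imp}}

For $c\ge1$ and large $t$, define
\[
 \ell(t)=\begin{cases}
  \frac{2}{2-\beta}\log t&\text{if $\beta<2$,}\\[2pt]
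  \frac12(\log t)^2&\text{if $\beta=2$,}
 \end{cases}
 \qquad
 \sigma_c(t)=\frac{t^2}{2}-c\,\ell(t),
 \qquad
 H_c(t)=\frac1\kappa\,\sigma_c(t)^{1/p}.
\]
Then $F(H_c)\rho=(2\pi)^{-1/2}e^{-c\ell}$, and $e^{-\ell}$ is integrable near
infinity. The function $\ell$ is chosen so that
\begin{equation}\label{ode}
 \Bigl(1-\frac\beta2\Bigr)\ell(t)+\frac\beta2\,t\,\ell'(t)=\log t+O(1)
 \quad\text{as $t\to\infty$.}
\end{equation}
We write $f\asymp g$ if $f/g$ lies between two positive constants for large $t$.

\begin{lemma}\label{L:H}
For every $c\ge1$, one has $H_c'(t)\asymp t^{2/\beta}$ and
$E(H_c'(t))\,\rho(t)\asymp t^{-c}$.
\end{lemma}

\begin{proof}
Since $\kappa p=\sqrt2$ and $\frac1p=\frac1\beta+\frac12$, we have
$H_c'=\sigma_c^{\frac1\beta-\frac12}\sigma_c'/\sqrt2$. Thus
\begin{align*}
 (H_c')^\beta
 &=\frac{t^2}{2}\Bigl(1-\frac{2c\ell}{t^2}\Bigr)^{1-\frac\beta2}
   \Bigl(1-\frac{c\ell'}{t}\Bigr)^{\beta}\\
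 &=\frac{t^2}{2}-c\Bigl[\Bigl(1-\frac\beta2\Bigr)\ell+\frac\beta2\,t\ell'\Bigr]+o(1)
 =\frac{t^2}{2}-c\log t+O(1),
\end{align*}
by \eqref{ode}. Both assertions follow.
\end{proof}

The next lemma is the central estimate. From now on, $C$ denotes a constant that
depends only on $\beta$ and $M$, and may change at each occurrence.

\begin{lemma}\label{L:bound}
There exists $T>1$, depending only on $\beta$ and $M$, such that every
$h\in\KK$ satisfies
\begin{equation}\label{bound}
 |h(t)|\le|t|^{2/p}\quad\text{and}\quad
 F(h(t))\,\rho(t)\le Ce^{-\ell(|t|)}\qquad\text{for $|t|\ge T$.}
\end{equation}
By monotonicity, $|h|\le T^{2/p}$ on $[-T,T]$.
\end{lemma}

\begin{proof}
Write $H=H_1$ and $\sigma=\sigma_1$. By Lemma~\ref{L:H},
\[
 E'(H')=\beta\,(H')^{\beta-1}E(H')\asymp\frac{t^{1-2/\beta}}{\rho(t)} .
\]
Convexity gives $E(h')\ge E'(H')\,(h'-H')$. Hence there is $T_0>1$, depending
only on $\beta$, such that
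\[
 h'(t)\le H'(t)+C\,t^{2/\beta-1}E(h'(t))\,\rho(t)
 \quad\text{for a.e.\ $t\ge T_0$.}
\]
We integrate from $T_0$ to $t$, using that $2/\beta-1\ge0$ and
$\int_\R E(h')\dd\gamma_1\le M$. Since also
$\int_0^{T_0}h'\dd t\le C\int_\R E(h')\dd\gamma_1\le C$, we obtain
\[
 0\le h(t)-h(0)\le H(t)+C\,t^{2/\beta-1}\quad\text{for $t\ge T_0$.}
\]
The same argument applies to $-h(-t)$. In particular,
$|h(t)-h(0)|\le C(1+|t|^{2/p})$ on $\R$. As $\m(h)=0$, the value $h(0)$ is
either zero or the mean value of $h(0)-h$, so $|h(0)|\le C$. Thus
\[
 \kappa\,|h(\pm t)|\le\sigma(t)^{1/p}+C\,t^{2/\beta-1}\quad\text{for $t\ge T_0$.}
\]
Now $y\mapsto y^p$ is concave, and $\sigma^{1-1/p}\asymp t^{1-2/\beta}$.
Therefore, for large $t$,
\[
 (\kappa\,|h(\pm t)|)^p\le\sigma(t)+C\,\sigma(t)^{1-1/p}\,t^{2/\beta-1}
 \le\frac{t^2}{2}-\ell(t)+C .
\]
This is the second inequality in \eqref{bound}. It also implies the first one,
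since $\ell(t)\to\infty$ and $\kappa>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:imp}]
Let $u\in\AAA_n$. Lemma~\ref{L:bound}, applied to its rearrangement, gives
\[
 \int_\rn F(u)\varphi(|u|)\dd\gamma_n
 \le C\varphi(T^{2/p})+C\int_T^\infty e^{-\ell(t)}\varphi(t^{2/p})\dd t .
\]
Under the substitution $r=t^{2/p}$, the measure $e^{-\ell(t)}\dd t$ becomes
$\frac p2\,\omega_0(r)\dd r$ if $\beta<2$, and
$\frac12r^{-1/2}\omega_0(r)\dd r$ if $\beta=2$. The first assertion follows.

For the second one, we use a test function similar to the one in \cite{CMP2}.
Let $c=1+\varepsilon/4$ and, for large $R$, set $u(x)=h(x_1)$, where
\[
 h(t)=0\quad\text{if $|t|\le R$},\qquad
 h(t)=\sgn(t)\bigl(H_c(|t|)-H_c(R)\bigr)\quad\text{if $|t|>R$.}
\]
This function is odd and non-decreasing, so $\m(u)=0$. By Lemma~\ref{L:H},
$\int_\R E(h')\dd\gamma_1\le1+O(R^{1-c})$. Hence we can fix $R$ such that
$u\in\AAA_n$.

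For large $t$ we have $h(t)\ge\delta t^{2/p}$ with some $\delta>0$. Moreover,
$(\kappa h(t))^p\ge\sigma_c(t)-\sigma_c(R)$, because $y\mapsto y^p$ is
subadditive. It thus suffices to show that
\[
 \int^\infty e^{-c\ell(t)}\varphi(\delta t^{2/p})\dd t=\infty .
\]
Under the substitution $r=\delta t^{2/p}$, the measure $e^{-c\ell(t)}\dd t$
becomes a constant multiple of
\[
 r^{-\frac{4+\beta\varepsilon/2}{4-\beta^2}}\dd r\quad\text{if $\beta<2$},\qquad
 r^{-1/2}e^{-\frac c8(\log(r/\delta))^2}\dd r\quad\text{if $\beta=2$.}
\]
In both cases the density is at least $\omega_\varepsilon(r)$ for large $r$, so
the integral diverges.
\end{proof}

\section{Proof of Theorem~\ref{T:max}}

\begin{proof}[Existence]
By \eqref{oneD} and Lemma~\ref{L:bound}, $S<\infty$. Let $\{h_k\}\subset\KK$ be
a maximizing sequence in \eqref{oneD}. The set
\[
 \Bigl\{f\in L^2(\R,\gamma_1): f\ge0,\ \int_\R E(f)\dd\gamma_1\le M\Bigr\}
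\]
is convex and bounded, and it is closed by Fatou's lemma. It is therefore weakly
compact. It contains every $h_k'$, since $t^2\le CE(t)$. Along a subsequence,
$h_k'$ converges weakly to some $f$ in this set, and the bounded sequence
$h_k(0)$ converges to some $a\in\R$. Consequently,
\[
 h_k(t)\to h(t):=a+\int_0^tf(y)\dd y\quad\text{for every $t\in\R$.}
\]
By Lemma~\ref{L:bound}, the sequences $\{h_k\}$ and $\{F(h_k)\}$ have
$\gamma_1$-integrable majorants. Dominated convergence gives
$\int_\R F(h)\dd\gamma_1=S$. It also gives $\m(h)=0$ in the case of the mean
value, while in the case of the median $\m(h)=h(0)=\lim h_k(0)=0$. Thus
$h\in\KK$, and $u(x)=h(x_1)$ is a maximizer in \eqref{sup}.
\end{proof}

\begin{proof}[Form of the maximizers]
Let $u$ be any maximizer and let $h\in\KK$ be its rearrangement, so that
$\int_\R F(h)\dd\gamma_1=S$. It suffices to show that
$\int_\R E(h')\dd\gamma_1=M$. Indeed, equality then holds in \eqref{PS}, and
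Proposition~\ref{P:PS} gives the conclusion.

Suppose that $\int_\R E(h')\dd\gamma_1<M$. Since $h$ is continuous and
$\m(h)=0$, there is $t_0$ with $h(t_0)=0$; in the case of the median we take
$t_0=0$. Choose $L$ so large that $G=\{h'\le L\}$ has positive measure on each
side of $t_0$, and set
\[
 \zeta(t)=\int_{t_0}^t\chi_G(y)\dd y,\qquad
 \psi=\frac{\zeta^+}{\int_\R\zeta^+\dd\gamma_1}
      -\frac{\zeta^-}{\int_\R\zeta^-\dd\gamma_1},
\]
where $\zeta^\pm=\max\{\pm\zeta,0\}$. The function $\psi$ is Lipschitz,
non-decreasing and not identically zero. It vanishes at $t_0$ and has mean value
zero. Hence $\m(h+\varepsilon\psi)=0$ for $\varepsilon>0$, under either
normalization. Moreover, $\psi'=0$ a.e.\ outside $G$, and $h'$ and $\psi'$ are
bounded on $G$. Thus
\[
 \int_\R E(h'+\varepsilon\psi')\dd\gamma_1
 =\int_\R E(h')\dd\gamma_1+O(\varepsilon)\quad\text{as $\varepsilon\to0^+$,}
\]
so $h+\varepsilon\psi\in\KK$ for small $\varepsilon$. Finally, $h$ and $\psi$
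are both non-negative to the right of $t_0$ and non-positive to its left, whence
$|h+\varepsilon\psi|=|h|+\varepsilon|\psi|$. Therefore
$\int_\R F(h+\varepsilon\psi)\dd\gamma_1>S$, which contradicts \eqref{oneD}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AT} A.~Alvino and G.~Trombetti, Sulle migliori costanti di
maggiorazione per una classe di equazioni ellittiche degeneri,
\emph{Ricerche Mat.} 27 (1978), 413--428.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded
Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{BBBR} A.~Barki, S.~G.~Bobkov, E.~Bou Dagher and C.~Roberto,
Exponential inequalities in probability spaces revisited, arXiv:2306.00209.

\bibitem{Bor} C.~Borell, The Brunn--Minkowski inequality in Gauss space,
\emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{CK} E.~A.~Carlen and C.~Kerce, On the cases of equality in Bobkov's
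inequality and Gaussian rearrangement, \emph{Calc. Var. Partial Differential
Equations} 13 (2001), 1--18.

\bibitem{CC} L.~Carleson and S.-Y.~A.~Chang, On the existence of an extremal
function for an inequality of J.~Moser, \emph{Bull. Sci. Math. (2)} 110 (1986),
113--127.

\bibitem{CFMP} A.~Cianchi, N.~Fusco, F.~Maggi and A.~Pratelli, On the
isoperimetric deficit in Gauss space, \emph{Amer. J. Math.} 133 (2011),
131--186.

\bibitem{CMP1} A.~Cianchi, V.~Musil and L.~Pick, Moser inequalities in Gauss
space, \emph{Math. Ann.} 377 (2020), 1265--1312.

\bibitem{CMP2} A.~Cianchi, V.~Musil and L.~Pick, On the existence of extremals
for Moser type inequalities in Gauss space, \emph{Int. Math. Res. Not.},
doi:10.1093/imrn/rnaa165; arXiv:2001.02605.

\bibitem{Ehr} A.~Ehrhard, In\'egalit\'es isop\'erim\'etriques et int\'egrales de
Dirichlet gaussiennes, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 17 (1984),
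317--332.

\bibitem{Flu} M.~Flucher, Extremal functions for the Trudinger--Moser inequality
in 2 dimensions, \emph{Comment. Math. Helv.} 67 (1992), 471--497.

\bibitem{IR} P.~Ivanisvili and R.~Russell, Exponential integrability for
log-concave measures, arXiv:2004.09704.

\bibitem{Lin} K.-C.~Lin, Extremal functions for Moser's inequality,
\emph{Trans. Amer. Math. Soc.} 348 (1996), 2663--2671.

\bibitem{MM} J.~Mart\'{\i}n and M.~Milman, Isoperimetry and symmetrization for
logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 256 (2009), 149--178.

\bibitem{Mos} J.~Moser, A sharp form of an inequality by N.~Trudinger,
\emph{Indiana Univ. Math. J.} 20 (1970/71), 1077--1092.

\bibitem{MT} J.~Mossino and R.~Temam, Directional derivative of the increasing
rearrangement mapping and application to a queer differential equation in plasma
physics, \emph{Duke Math. J.} 48 (1981), 475--495.

\bibitem{Rak} J.-M.~Rakotoson, General pointwise relations for the relative
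rearrangement and applications, \emph{Appl. Anal.} 80 (2001), 201--232.

\bibitem{ST} V.~N.~Sudakov and B.~S.~Tsirelson, Extremal properties of
half-spaces for spherically invariant measures, \emph{Zap. Nauchn. Sem. LOMI} 41
(1974), 14--24.

\end{thebibliography}

\end{document}
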